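# The generic quadratic Lie superalgebra and the size of the classification problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what almost all quadratic Lie superalgebras look like. Over an algebraically closed field of characteristic zero, we compute the dimension of the variety of quadratic Lie superalgebras of dimension $(m|2b)$ and find its components of maximal dimension, for every $m$ larger than an absolute constant and every $b$. Unless $b=1$, these components consist of the superalgebras whose centre contains a maximal isotropic subspace. For even $m$, these are the $T^*$-extensions of abelian Lie superalgebras. Over finite fields of characteristic at least 5, we prove that almost all isometry classes are of this kind when $m$ is large and $b$ is zero or large. For even $m$ we obtain an asymptotic formula for the number of classes.

*Keywords:* quadratic Lie superalgebra, $T^*$-extension, generalized double extension, variety of algebras, asymptotic enumeration, commuting variety.

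*MSC:* 17B05, 17B30, 17B50, 14L30.

## Introduction

A quadratic Lie superalgebra is a finite-dimensional Lie superalgebra with an even, supersymmetric, non-degenerate bilinear form $B$ such that $B([x,y],z)=B(x,[y,z])$. The class contains the basic classical superalgebras and a great many solvable ones.

Its structure theory is inductive. Medina and Revoy [MR] built all quadratic Lie algebras from double extensions and orthogonal sums, and Bordemann [Bo] described the solvable ones through $T^*$-extensions. After a first step by Benamor and Benayadi [BB], both descriptions were carried over to superalgebras by Bajo, Benayadi and Bordemann [BBB], by means of generalized double extensions. For Lie algebras there is also the cohomological scheme of Kath and Olbrich [KO], and the two-step nilpotent case amounts to the classification of trivectors [BR]. Explicit lists exist in small dimensions; see for instance [BRI].

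Every step of such an induction requires solving non-linear equations. The descriptions therefore say neither how many quadratic Lie superalgebras there are nor which of them are typical. For quadratic Lie algebras of dimension $m$, trivectors supply about $m^3/48$ parameters, while Neretin's estimate for all Lie algebras [Ne] gives an upper bound of about $2m^3/27$. We do not know of an earlier result fixing even the leading coefficient.

In this paper we answer both questions exactly. For $a$ larger than an absolute constant and any $b\neq1$, the variety of quadratic Lie superalgebras of dimension $(2a|2b)$ has dimension
$$\binom{a+1}{3}+(a+1)\binom{b+1}{2},$$
and its largest components consist of $T^*$-extensions of abelian superalgebras. Thus the induction of [BBB] generically has a single step. We also settle the case of an odd-dimensional even part, and the case $b=1$, where the generic superalgebra is not nilpotent. No relation between $a$ and $b$ is assumed. Over $\mathbb F_q$, with $a$ and $b$ large, the number of isometry classes is asymptotic to
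$$\gcd(q-1,6)\,\frac{q^{\binom a3+a\binom{b+1}2}}{|GL_a(\mathbb F_q)|\,|GL_b(\mathbb F_q)|}.$$

Counting problems of this type go back to the work of Higman [Hi] and Sims [Si] on $p$-groups (see [BNV]), adapted to algebras in [Ne] and [Po]. Sharp results for $p$-groups were recently obtained by Li and Qiao [LQ] and by Su and Xia [SX]; we do not use them. We borrow two ideas from Sims: a few elements control most brackets, and the remaining brackets can be recorded block by block. To reach an exact answer, we attach a defect to each superalgebra and make every error term a small multiple of it.

There are five sections. The first fixes the language and defines the defect. In section 2 we show that a small amount of data determines a superalgebra up to a cocycle supported on an isotropic subspace. In section 3 we bound the space of such cocycles. Section 4 contains the enumeration over finite fields, and section 5 the results in characteristic zero, with an application to commuting varieties.

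**Notations.** The field $\mathbb K$ has characteristic $0$ or at least $5$. We fix a superspace $E=E_0\oplus E_1$ of dimension $(m|2b)$ with an even, supersymmetric, non-degenerate form $B$. Subspaces are graded and vectors are homogeneous. We put
$$a=\lfloor m/2\rfloor,\qquad F=\binom a3+a\binom{b+1}2,\qquad G=\binom{m-a}2+\binom{b+1}2 .$$
The letter $c$ denotes a positive absolute constant, which may decrease from one occurrence to the next. Constants in $O(\cdot)$ are absolute unless otherwise stated. In sections 2 to 4 we assume, for a sufficiently large absolute constant $n_0$,
$$a\ge n_0,\quad\text{and}\quad b=0\ \text{ or }\ b\ge n_0. \tag{$*$}$$
We set $\gamma=a^2$ if $b=0$, and $\gamma=a\min(a,b)$ otherwise.

## 1. Preliminaries

Let $\Lambda E=\Lambda(E_0)\otimes S(E_1)$ be the super exterior algebra. An even vector anticommutes with every vector, and odd vectors commute with each other. Through $B$ we regard elements of $\Lambda E$ as superantisymmetric forms on $E$, and we write $\iota_x$ for contraction with $x$. For a subspace $U$, let
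$$T(U)=\Lambda^3U_0\oplus U_0\,S^2U_1$$
be the even part of $\Lambda^3U$. Each $\varphi\in T(E)$ defines a bracket by $B([x,y]_\varphi,z)=\varphi(x,y,z)$. Every even superantisymmetric bracket leaving $B$ invariant arises in this way, and
$$\varphi\in T(U)\iff \iota_x\varphi=0\ \text{ for all }x\in U^\perp\iff [E,E]_\varphi\subset U. \tag{1}$$

We call $f\in T(E)$ a *structure* if its bracket satisfies the super Jacobi identity. The structures form an affine variety $\mathcal Q$.

The form $B$ extends to a graded Poisson bracket on $\Lambda E$. We use the following standard facts ([PU], [DU, §1]), whose proofs involve no denominators other than 2 and 3. An element $f$ is a structure if and only if $\{f,f\}=0$. In that case $d_f=\{f,\cdot\}$ is an even derivation of degree one, $d_f^2=0$, and $d_fx=\pm\iota_xf$ for $x\in E$. If $U$ is isotropic then $\{T(U),T(U)\}=0$, and so
$$f,\ f+\varphi\in\mathcal Q,\quad\varphi\in T(U)\quad\Longrightarrow\quad d_f\varphi=0. \tag{2}$$

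**Lemma 1.1.** *Let $R_0\subset E_0$ be isotropic of dimension $a$. If a structure satisfies $[E_1,E_1]\subset R_0^\perp$, then $[E_1,E_1]\subset R_0$.*

**Proof.** For odd $v$ we have $[v,[v,v]]=0$, so $[v,v]$ is an isotropic vector. Every isotropic even vector orthogonal to $R_0$ lies in $R_0$. ∎

**Definition 1.1.** A structure is *principal* if its centre contains an isotropic subspace of dimension $(a|b)$. The set of principal structures is denoted by $\mathcal P$.

For an isotropic subspace $R$, put $\Gamma(R)=GL(R_0)\times GL(R_1)$. We let this group act on $E$ by isometries, by choosing an isotropic subspace dual to $R$.

**Proposition 1.2.** *Let $R$ be isotropic of dimension $(a|b)$.*

*i) If $m$ is even, the structures with $R$ central are the elements of $T(R)$. They are the $T^*$-extensions of the abelian superalgebra $E/R$.*

*ii) If $m$ is odd and $R^\perp=R\oplus\mathbb Ke$, they are the elements $w+e\psi$, with $w\in T(R)$ and $\psi\in\Lambda^2R_0$ decomposable or zero. They are generalized double extensions of $\mathbb Ke$ by the abelian superalgebra $E/R^\perp$.*

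*iii) Two elements of $T(R)$ are isometric if and only if they are conjugate under $\Gamma(R)$.*

*iv) If $\mathbb K$ is algebraically closed and $a$ is large, then $\mathcal P$ is closed. It has two irreducible components for even $m$ and one for odd $m$, of dimension*
$$\Delta(m,b)=\binom{a+1}3+(a+1)\binom{b+1}2+\begin{cases}0&m\text{ even},\\ 3a-3&m\text{ odd}.\end{cases}$$

**Proof.** By (1), $R$ is central if and only if $f\in T(R^\perp)$. This gives i). In ii), $f=w+e\psi$ with $\psi\in\Lambda^2R_0\oplus S^2R_1$, and $\{f,f\}$ is a non-zero multiple of $\psi^2$. It vanishes exactly when the component in $S^2R_1$ is zero and the other component is decomposable or zero. The descriptions as extensions are those of [BBB, Theorem 3.1] for the ideal $R$.

In iii), an isometry maps the derived algebra of one structure onto that of the other. Both lie in $R$, so this linear map extends to an element of $\Gamma(R)$.

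For iv), the subspaces $R$ form a projective variety of dimension $G$, with two components or one according as $m$ is even or odd. Decomposable bivectors form a variety of dimension $2a-3$. For fixed $s$, the set
$$\{w\in\Lambda^3R_0:\ \operatorname{rank}\iota_xw\le s\text{ for some }x\in E_0\setminus R_0^\perp\} \tag{3}$$
has codimension at least $\binom{a-1}2-O_s(a)$, as one sees by choosing the class of $x$ and then $\iota_xw$. Similarly, a generic $w\in T(R)$ has $\iota_xw\ne0$ for all $x\in E_1\setminus R_1$. The centre of a generic structure in i) or ii) therefore lies in $R^\perp$, and so determines $R$. The dimension is $F+G$ for even $m$ and $F+G+2a-3$ for odd $m$. ∎

For a pair $t=(t_0,t_1)$ of non-negative integers, put
$$\|t\|=t_0(a^2+b^2)+t_1ab .$$
If $R$ is isotropic of dimension $(a-t_0|b-t_1)$, we write $\|R\|=\|t\|$. Under $(*)$ we have, for $t\neq0$,
$$\|t\|\ge\gamma,\qquad (1+t_1)(a+b)+t_0a=O(\|t\|/n_0). \tag{4}$$
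If $U$ has dimension $(a'|b')$ with $a'\ge 2$, and $U'\subset U$ has codimension $(s_0|s_1)$, comparison of binomial coefficients gives
$$\dim T(U)-\dim T(U')\ge \tfrac16s_0(a'-1)(a'-2)+\tfrac14(s_0b'^2+s_1a'b'). \tag{5}$$
The same comparison gives $\dim T(R)\le F-c\|R\|$ for every isotropic $R$.

For $\lambda\in E_0$, let $\partial_\lambda$ be the even derivation of degree one given by
$$\partial_\lambda x=\lambda x\quad(x\in E_1),\qquad \partial_\lambda x=-2\lambda x\quad(x\in E_0).$$
It vanishes on $E_0S^2E_1$, and it is multiplication by $-6\lambda$ on $\Lambda^3E_0$.

**Definition 1.2.** Let $R$ be isotropic and $\lambda\in R_0$, with $\lambda=0$ if $b\le a$. A structure $f$ *admits* $(\lambda,R)$ if $d_fx=\partial_\lambda x$ for all $x\in R$. The *defect* $\delta(f)$ is the least value of $\|R\|$ over the pairs admitted by $f$.

A structure admits $(0,R)$ exactly when $R$ is central. Two structures admitting $(\lambda,R)$ differ by an element of $T(R^\perp)$. Each of them satisfies $f(R,\lambda^\perp,\lambda^\perp)=0$, that is,
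$$[\lambda^\perp,\lambda^\perp]\subset R^\perp,\qquad[\lambda^\perp,R]\subset\mathbb K\lambda. \tag{6}$$

**Example.** Let $\|R\|=0$ and $0\neq\lambda\in R_0$. Take $A\in\Lambda^2E$ even, acting by $-2$ on $R_0$ and by $1$ on $R_1$. Then $w+\lambda A$ is a non-nilpotent structure for every $w\in R_0S^2R_1$. This family falls short of $\mathcal P$ by only $O(a^3)$ parameters, however large $b$ is. This is why non-zero $\lambda$ must be allowed.

## 2. Structures with a prescribed isotropic ideal

**Proposition 2.1.** *Let $0<\varepsilon<1/4$, let $n_0$ be large in terms of $\varepsilon$, and let $\mathbb K=\mathbb F_q$. If $\|R\|>0$, the structures admitting $(\lambda,R)$ can be divided into $q^{O(\varepsilon\|R\|)}$ classes with the following property. For each class there is an isotropic subspace $U\supset R$ such that any two members of the class differ by an element of $T(U)$.*

**Proof.** Let $R$ have dimension $(a-t_0|b-t_1)$ and let $R^\perp/R$ have dimension $(k_0|k_1)$. Then $k_0\le2t_0+1$ and $k_1=2t_1$.

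Fix a homogeneous basis $\mathcal B$ of $\lambda^\perp$. If $\lambda\ne0$, complete it to a basis of $E$ by an even vector $h$; otherwise put $h=0$. Divide $\mathcal B$ into $O(\varepsilon^{-2})$ blocks, each with at most $\varepsilon^2a$ even and at most $\varepsilon^2b$ odd vectors.

**1. A controlling set.** Let $f$ admit $(\lambda,R)$. For $S\subset\mathcal B$ put $M(S)=R+\operatorname{span}[S,S]$. By (6) this lies in $R^\perp$. Choose $S=S_0\cup S_1$ maximizing
$$\frac{\dim (M(S)/R)_0}{k_0}+\frac{\dim (M(S)/R)_1}{k_1}-\frac{|S_0|}{\varepsilon a}-\frac{|S_1|}{\varepsilon b},$$
where terms with zero denominator are omitted, and write $M=M(S)$. Three consequences follow.

- Comparison with the empty set gives $|S_0|\le2\varepsilon a$ and $|S_1|\le2\varepsilon b$.
- At most $k_0+k_1$ brackets span $M/R$, so $|S|\le2(k_0+k_1)$.
- If $J$ is a union of two blocks, comparison with $S\cup J$ shows that the span of $[J,J]$ modulo $M$ has dimension at most $(4\varepsilon k_0|4\varepsilon k_1)$.

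**2. The data.** We record the following.

(a) The set $S$. There are at most $2^{m+2b}$ possibilities.

(b) The class of $\iota_sf$ modulo $\Lambda^2R$, for $s\in S\cup\{h\}$. Differences of these forms lie in $\Lambda^2(R^\perp)$. So there are at most $q^{mk_0+2bk_1}$ possibilities for each even $s$, and $q^{2bk_0+mk_1}$ for each odd $s$. These data determine $M$.

(c) The brackets of elements of $\mathcal B$ modulo $M$. We first give their span in $R^\perp/M$ for each pair of blocks, and then give each bracket inside its span. The number of possibilities is at most $q$ to the power
$$O(\varepsilon^{-4})(k_0^2+k_1^2)+(m^2+4b^2)\lfloor4\varepsilon k_0\rfloor+2mb\lfloor4\varepsilon k_1\rfloor .$$

If $k_0\le3t_0$, the total exponent is $O(\varepsilon\|t\|)$, by (4) and the bounds on $|S_0|$ and $|S_1|$. Otherwise $t_0=0$, $k_0=1$ and $t_1\ge1$. Then $\lfloor4\varepsilon k_0\rfloor=0$ and $|S|\le6t_1$, so the terms of (b) involving $k_0$ add up to $O(t_1(a+b))$. By (4), the total is again $O(\varepsilon\|t\|)$.

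**3. Structures with the same data.** Let $f$ and $\tilde f=f+\varphi$ have the same data. By (b) and (c), the bracket of $\varphi$ takes values in $M$. Hence $\varphi\in T(M)$.

We show that also $\varphi\in T(M^\perp)$. Since $\iota_x\varphi=0$ for $x\in R$, it suffices to prove $\iota_u\varphi=0$ for $u=[s,s']_f$ with $s,s'\in S$. By (b),
$$\widetilde{\operatorname{ad}}\,s=\operatorname{ad}s+\alpha,\qquad\widetilde{\operatorname{ad}}\,s'=\operatorname{ad}s'+\alpha',$$
where $\alpha$ and $\alpha'$ map $E$ into $R$ and vanish on $R^\perp$. In particular $\alpha\alpha'=\alpha'\alpha=0$, and $[s,s']_{\tilde f}=u+r$ with $r\in R$. The Jacobi identities for $f$ and $\tilde f$ give
$$\widetilde{\operatorname{ad}}\,u-\operatorname{ad}u=[\operatorname{ad}s,\alpha']+[\alpha,\operatorname{ad}s']-\widetilde{\operatorname{ad}}\,r .$$
By (6), each term on the right maps $\lambda^\perp$ into $\mathbb K\lambda$. Thus $\varphi(u,\lambda^\perp,\lambda^\perp)=0$. Moreover $\varphi(h,u,\cdot)=0$, because $\iota_h\varphi\in\Lambda^2R$ and $u\in R^\perp$. Hence $\iota_u\varphi=0$.

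It follows that $\varphi\in T(U)$, where $U=M\cap M^\perp$ is isotropic and contains $R$. ∎

## 3. Many isotropic cocycles force a small defect

By (2), each class in Proposition 2.1 lies in a translate of the kernel of $d_f$ on $T(U)$. We now bound this kernel.

Let $U$ be a subspace of dimension $(a'|b')$ and let $D:U\to\Lambda^2E$ be an even linear map. Extend $D$ to $\Lambda U$ by the rule $D(x\omega)=D(x)\omega-xD(\omega)$ for $x\in U$. Let $\rho(D)=(\rho_0,\rho_1)$ be the ranks of $D$ on $U_0$ and $U_1$.

**Lemma 3.1.** *Suppose that $a'$, and in ii) and iii) also $b'$, exceeds a suitable absolute constant.*

*i) The rank of $D$ on $\Lambda^3U_0$ is at least $c\rho_0a'^2$.*

*ii) If $\rho_0\le a'/2$, the rank of $D$ on $U_0S^2U_1$ is at least $c\rho_1a'b'$.*

*iii) There is $\lambda\in E_0$ such that the rank of $D$ on $U_0S^2U_1$ is at least $c(\rho'_0b'^2+\rho'_1a'b')$, where $\rho'=\rho(D-\partial_\lambda)$.*

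**Proof.** Take an ordered homogeneous basis of $E$ containing a basis $(x_i)$ of $U$. Order the Laurent monomials in this basis lexicographically.

For each $i$, choose $y_i$ equal to $x_i$ plus a combination of smaller $x_j$ of the same parity, so that the leading monomial $\mu_i$ of $Dy_i$ is as small as possible. Here $Dy_i=0$ counts as smallest. Call $i$ *active* if $Dy_i\ne0$. By minimality, the $\mu_i$ of the active indices are distinct. Hence there are $\rho_0$ even and $\rho_1$ odd active indices.

The *level* of an active index is $\theta_i=\mu_i/x_i$. Its *label* is $(\theta_i,\kappa_i)$, where $\kappa_i\neq0$ is the leading coefficient of $Dy_i$. When $\theta_i$ is a basis vector, we normalize $\kappa_i$ by writing the leading term as $\kappa_i\theta_ix_i$. If two different indices have the same level, then $\mu_ix_j=\mu_jx_i$, so that level is a basis vector. It is even because $D$ is even.

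Call a set $\{i,j,k\}$ of three distinct indices *null* if all three are inactive, or if the coefficients of those of highest level add up to zero. Suppose the triple is not null, and let $i$ have the highest level. An even vector anticommutes with all vectors, so the coefficient of $\mu_ix_jx_k$ in $D(y_iy_jy_k)$ is, up to sign, that non-zero sum. Thus $\mu_ix_jx_k$ is the leading monomial, unless it contains a repeated even vector.

This last exception concerns at most $2\rho_0a'$ triples of even indices, and at most $\rho_1b'$ triples with one even and two odd indices. A monomial of degree four arises from at most six triples, because its factor $\mu_i$ determines $i$. The rank is therefore at least one sixth of the number of non-null, non-exceptional triples of the relevant type.

We count non-null triples using the following observation.

> (†) Let $i,j,k,l$ be distinct and not all inactive. If $\{i,j,k\}$, $\{i,j,l\}$ and $\{i,k,l\}$ are null, then all four indices are active with the same level, and $\kappa_j=\kappa_k=\kappa_l=-\kappa_i/2$.

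Indeed, take the highest level among the four, and replace the coefficient of every other index by zero. The three sums of coefficients then vanish. This forces the stated equalities, and the coefficients are not all zero.

i) In the situation of (†), the triple $\{j,k,l\}$ is not null, since $3\ne0$. So every set of four even indices containing an active one contains a non-null triple. There are at least $\frac14\rho_0\binom{a'-1}3$ such sets, and each triple lies in $a'-3$ of them. Subtracting the exceptions gives i).

ii) Consider quadruples with $i$ even and $j,k,l$ odd. By (†), those with $i$ inactive and $j$ active contain a non-null triple of the form $\{i,\cdot,\cdot\}$. There are at least $c\rho_1a'b'^2$ of them, and each triple lies in $b'-2$ quadruples. This gives ii).

iii) Call a label *dominant* if more than half of the odd indices carry it. Suppose first that there is no dominant label. For any given active index, even or odd, at least half of the quadruples containing it have $j,k,l$ not sharing a label. By (†), each of these contains a non-null triple of the form $\{i,\cdot,\cdot\}$. Counting as in ii) gives the assertion with $\lambda=0$.

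The maps $D-\partial_\lambda$ all agree on $U_0S^2U_1$. So it remains to find one of them without a dominant label. If there is none, choose $\lambda$ so that the dominant label $(\theta,\kappa)$ of $D-\partial_\lambda$ has the smallest possible level. Here $\theta$ is an even basis vector. On passing to $D-\partial_{\lambda+\kappa\theta}$, every odd index that carried this label becomes inactive or acquires a smaller level. Two majorities intersect, so the new dominant label has a smaller level. This is a contradiction. ∎

**Proposition 3.2.** *For every structure $f$ and every isotropic subspace $U$,*
$$\dim\{\varphi\in T(U):d_f\varphi=0\}\le F-c\,\delta(f).$$

**Proof.** Let $U$ have dimension $(a'|b')$, and let $r$ be the rank of $d_f$ on $T(U)$. Since $\dim T(U)\le F-c\|U\|$, it suffices to prove
$$\|U\|+r\ge c\,\delta(f).$$
Every structure admits $(0,0)$, so $\delta(f)\le3a\max(a,b)^2$. We may therefore assume $a'\ge a/2$.

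*Case $b\le a$.* The kernel of $d_f$ on $U$ is central, so $\delta(f)\le\|U\|+\|\rho\|$, where $\rho=\rho(d_f|_U)$. Lemma 3.1 i) gives $r\ge c\rho_0(a^2+b^2)$. This suffices if $\rho_0>a'/2$. Otherwise there are two possibilities. If $b'\le b/2$, then $\|U\|\ge\rho_1ab$. If $b'>b/2$, then $r\ge c\rho_1ab$ by Lemma 3.1 ii). In both cases the inequality follows.

*Case $b>a$.* We may also assume $b'\ge b/2$. Take $\lambda$ as in Lemma 3.1 iii), and let $R$ be the kernel of $d_f-\partial_\lambda$ on $U$. Then $r\ge c\|\rho'\|$ and $\|R\|=\|U\|+\|\rho'\|$. If $R_1=0$, then $r\ge cab^2$ and we are done.

Otherwise take $0\ne v\in R_1$. Then
$$0=d_f^2v=d_f(\lambda v)=(d_f\lambda)v .$$
Multiplication by $v$ is injective, so $d_f\lambda=0=\partial_\lambda\lambda$, and $\lambda$ is central. For $x\in R$ it follows that $\iota_\lambda d_fx=0$, that is,
$$B(\lambda,\lambda)x-B(\lambda,x)\lambda=0 .$$
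Taking $x=v$ gives $B(\lambda,\lambda)=0$, and then $\lambda$ is orthogonal to $R$. Hence $f$ admits $(\lambda,R+\mathbb K\lambda)$, and $\delta(f)\le\|R\|=\|U\|+\|\rho'\|$. ∎

## 4. Almost all quadratic Lie superalgebras over a finite field are principal

In this section $\mathbb K=\mathbb F_q$. To count isometry classes we must also control automorphisms.

For $g=(g_0,g_1)\in\Gamma(R)$, let $\rho_i(g)$ be the least rank of $g_i-\alpha$ for $\alpha\in\overline{\mathbb K}$, and put $\|g\|=\|\rho(g)\|$. If $\rho_i(g)<\frac12\dim R_i$, the minimizing $\alpha$ is unique and so lies in $\mathbb K$. Hence at most $q^{2+2a\rho_0+2b\rho_1}$ elements $g$ have $\rho(g)=\rho$. By (4),
$$\sum_{\|g\|>0}q^{-c\|g\|}=O(q^{-c\gamma}). \tag{7}$$
There are also at most $q^2$ pairs of scalars, for which $\|g\|=0$.

**Lemma 4.1.** *If $R$ is isotropic and $g\in\Gamma(R)$, then $\|R\|+\operatorname{codim}_{T(R)}T(R)^g\ge c\|g\|$.*

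**Proof.** Work over $\overline{\mathbb K}$. Let $A_i\subset R_i$ be maximal subject to $A_i\cap gA_i=0$, and put $s_i=\dim A_i$. By maximality, $v$ and $gv$ are linearly dependent modulo $A_i+gA_i$ for every $v\in R_i$.

If $R_i/(A_i+gA_i)$ has dimension at least two, this forces some $g_i-\alpha$ to take values in $A_i+gA_i$. Otherwise $\dim R_i\le2s_i+1$. In both cases $\rho_i(g)\le2s_i$.

Choose a complement $N_i$ to $gA_i$ in $R_i$ containing $A_i$, and put $N=N_0\oplus N_1$. Then $\dim N_i\ge\frac12\dim R_i$, and $N_i\cap gN_i$ has codimension at least $s_i$ in $N_i$. An element of $T(N)$ fixed by $g$ lies in $T(N\cap gN)$. Therefore
$$\operatorname{codim}T(R)^g\ge\dim T(N)-\dim T(N\cap gN).$$

If $\dim R_0\ge a/2$ and $\dim R_1\ge b/2$, the lemma follows from (5). If $\dim R_0<a/2$, then already $\|R\|\ge c\|g\|$. In the remaining case, (5) accounts for the term $\rho_0a^2$ of $\|g\|$, and $\|R\|\ge ab^2/2$ accounts for the other terms. ∎

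Let $\mathcal Q^*(R)$ be the set of non-principal structures $f$ that admit some pair $(\lambda,R)$ and satisfy $\delta(f)=\|R\|$. Every non-principal structure belongs to one of these sets, and $\Gamma(R)$ acts on $\mathcal Q^*(R)$. Put $\nu(R)=\|R\|$ if $\|R\|>0$, and $\nu(R)=a^3$ otherwise. Then $\nu(R)\ge\gamma$.

**Proposition 4.2.** *Each $g\in\Gamma(R)$ fixes at most $q^{F-c(\nu(R)+\|g\|)}$ elements of $\mathcal Q^*(R)$.*

**Proof.** Write $\nu=\nu(R)$ and fix $\lambda$, for which there are at most $q^a$ choices. We claim that the corresponding structures fall into $q^{O(\varepsilon\nu)}$ classes, each contained in a translate of a subspace $K\subset T(U)$, where $U\supset R$ is isotropic and $\dim K\le F-c\nu$.

For $\|R\|>0$, this follows from Proposition 2.1, (2) and Proposition 3.2.

For $\|R\|=0$ we have $\lambda\ne0$, because the structures are not principal. By (6) and Lemma 1.1, they all satisfy $[E_1,E_1]\subset R_0$. Two of them therefore differ by an element of $T(R)$ if $m$ is even, and of $T(R)\oplus e\Lambda^2R_0$ if $m$ is odd. So there are at most $q^{\binom a2}$ classes modulo $T(R)$. Within a class, (2) shows that differences are killed by $d_f$, which equals $\partial_\lambda$ on $T(R)$. This kernel has dimension $F-\binom{a-1}3$. The claim follows.

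The fixed elements of a class lie in a translate of the space of $g$-fixed vectors in $K$. The dimension of this space is at most $F-c\nu$. It is also at most $F-\operatorname{codim}_{T(R)}T(R)^g$, since $T(R)\subset T(U)$. Averaging these two bounds and using Lemma 4.1, we see that it is at most $F-c(\nu+\|g\|)$.

This constant $c$ does not depend on $\varepsilon$. We now choose $\varepsilon$ small enough to absorb the number of classes, and then $n_0$ large enough to absorb the choice of $\lambda$. ∎

**Theorem 4.3.** *There are absolute constants $n_0$ and $c>0$ such that the following holds whenever $\mathbb F_q$ has characteristic at least 5 and $(m,b)$ satisfies $(*)$.*

*i) Among the isometry classes of quadratic Lie superalgebras of dimension $(m|2b)$ over $\mathbb F_q$, the proportion of non-principal ones is at most $q^{-c\gamma}$.*

*ii) If $m=2a$, the total number of isometry classes is*
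$$z\,\frac{q^{F}}{|GL_a(\mathbb F_q)|\,|GL_b(\mathbb F_q)|}\,\bigl(1+O(q^{-c\gamma})\bigr),$$
*where $z=\gcd(q-1,3)$ if $b=0$ and $z=\gcd(q-1,6)$ otherwise.*

**Proof.** There are two forms $B$ up to isometry, and the preceding results apply to both. By Witt's theorem, each non-principal class meets $\mathcal Q^*(R)$, where $R$ runs over one isotropic subspace of each dimension $(a-t_0|b-t_1)$. We have
$$|\Gamma(R)|\ge q^{a^2+b^2-2t_0a-2t_1b-2}.$$
Burnside's lemma, Proposition 4.2, (4) and (7) show that $\Gamma(R)$ has at most $q^{F-a^2-b^2-c\nu(R)}$ orbits on $\mathcal Q^*(R)$. Summing over $t$ and over the two forms, we get at most $q^{F-a^2-b^2-c\gamma}$ non-principal classes.

Now let $B$ be split and $\|R\|=0$. By Proposition 1.2 iii), there are at least $q^F/|\Gamma(R)|\ge q^{F-a^2-b^2}$ principal classes. This proves i).

For even $m$, the principal classes are exactly the orbits of $\Gamma(R)$ on $T(R)$. Their number is
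$$|\Gamma(R)|^{-1}\sum_gq^{\dim T(R)^g}.$$
By Lemma 4.1 and (7), the elements with $\|g\|>0$ contribute $O(q^{F-c\gamma})$ to the sum. A pair of scalars $(\alpha,\beta)$ acts by $\alpha^3$ on $\Lambda^3R_0$ and by $\alpha\beta^2$ on $R_0S^2R_1$. Exactly $z$ elements of this kind act trivially, and each of the others has a fixed space of codimension at least $c\gamma$. This proves ii). ∎

## 5. The generic quadratic Lie superalgebra is a single generalized double extension

Now let $\mathbb K$ be algebraically closed of characteristic zero. For small odd parts we use Malcev's theorem [Ma]: *a commutative subalgebra of $\mathfrak{sp}(E_1)=S^2E_1$ has dimension at most $\binom{b+1}2$, and for $b\ge2$ equality holds only for the subalgebras $S^2R_1$ with $R_1$ Lagrangian.*

**Theorem 5.1.** *There is an absolute constant $m_0$ such that the following holds for all $m\ge m_0$ and all $b\ge0$.*

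*i) If $b\ne1$, then $\dim\mathcal Q=\Delta(m,b)$, and the irreducible components of this dimension are those of $\mathcal P$.*

*ii) If $b=1$, then $\dim\mathcal Q=\Delta(m,1)+1$. The components of this dimension are formed by the structures $f_0+\xi Q$. Here $f_0$ is a structure on $E_0$ having a central isotropic subspace $R_0$ of dimension $a$, $\xi\in R_0$, and $Q\in S^2E_1$ is arbitrary.*

**Proof. 1.** Suppose that $(*)$ holds. Take $B$ split, so that everything is defined over $\mathbb Z[1/6]$. The isotropic subspaces of dimension $(a-t_0|b-t_1)$ form a variety of dimension at most $G+t_0a+t_1b$, since each lies in a maximal one.

Apply Proposition 4.2 with $g=1$, and use (4). For fixed $m$ and $b$, the number of non-principal structures over $\mathbb F_q$ is at most a constant times $q^{F+G-c\gamma}$.

A variety of dimension $d$ over a finite field has at least $q^d/2$ points over $\mathbb F_q$ for infinitely many $q$ [LW]. Moreover, the constructible set $\mathcal Q\setminus\mathcal P$ has the same dimension in characteristic zero as in all large characteristics. Hence
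$$\dim(\mathcal Q\setminus\mathcal P)\le F+G-c\gamma. \tag{8}$$
As $\Delta(m,b)\ge F+G$, Proposition 1.2 iv) gives i) in this case.

**2.** Let $1\le b<n_0$ and let $m$ be large. In this step, implied constants may depend on $n_0$. Put $s=\dim S^2E_1$, and let $X$ be a component of $\mathcal Q$ of maximal dimension. Then $\dim X\ge\Delta(m,0)$.

Write $f=f_0+f_1$ with $f_0\in\Lambda^3E_0$ and $f_1\in E_0S^2E_1$. The element $f_0$ is a structure on $E_0$, and $f_1$ ranges over a space of dimension $O(a)$. So for generic $f\in X$, the structure $f_0$ avoids any given constructible set of dimension at most $\Delta(m,0)-ca^2$.

By (8) for $b=0$, the structure $f_0$ is therefore principal, with central isotropic subspace $R_0$. By (3), applied with $s+4$ in place of $s$, the operator $\operatorname{ad}x$ on $E_0$ has rank greater than $s$ for every $x\in E_0\setminus R_0^\perp$.

Now $[E_1,E_1]$ is an ideal of $E_0$ of dimension at most $s$, so it lies in $R_0^\perp$. By Lemma 1.1 it lies in $R_0$. Thus $f_1\in R_0S^2E_1$, and the action of $E_0$ on $E_1$ factors through the abelian algebra $E_0/R_0^\perp$. It is given by a point of the variety $\mathcal C$ of commuting $a$-tuples in $\mathfrak{sp}(E_1)$.

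Conversely, a principal $f_0$ and a point of $\mathcal C$ always define a structure, and a generic $f_0$ determines $R_0$. Hence $\dim X=\Delta(m,0)+\dim\mathcal C$, and $X$ arises from a component of $\mathcal C$ of maximal dimension.

Tuples spanning a subalgebra of dimension $d$ form a set of dimension at most $ad+O(1)$. For large $a$, Malcev's theorem therefore identifies the unique largest component of $\mathcal C$. If $b\ge2$, it consists of the tuples lying in some $S^2R_1$ and has dimension $(a+1)\binom{b+1}2$, which gives $\mathcal P$. If $b=1$, it consists of the tuples lying in an arbitrary line of $\mathfrak{sl}_2$ and has dimension $a+2$, which gives ii). ∎

**Corollary 5.2.** *Let $m=2a$ and assume $(*)$. The classification of quadratic Lie superalgebras of dimension $(2a|2b)$ up to isometry depends on exactly*
$$\binom a3+a\binom{b+1}2-a^2-b^2$$
*parameters. That is, this number is the modality of the action of the isometry group on $\mathcal Q$.*

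**Proof.** The modality is the dimension of the variety of pairs $(f,g)$ with $gf=f$, minus the dimension of the group. Over $\mathbb F_q$, the number of such pairs is the order of the group times the number of orbits. Apply Theorem 4.3 and specialize as in the proof of (8). ∎

The next corollary is a symplectic counterpart of a theorem of Levy, Ngo and Šivic for $\mathfrak{gl}_n$ [LNS]. Its point is that the bound on $a$ does not depend on $b$.

**Corollary 5.3.** *For $a\ge m_0/2$ and every $b\ge2$, the variety of commuting $a$-tuples in $\mathfrak{sp}_{2b}$ has dimension $(a+1)\binom{b+1}2$. Its only component of this dimension consists of the tuples that annihilate a common Lagrangian subspace.*

**Proof.** Those tuples form an irreducible closed set of the stated dimension. Let $Y$ be a component of at least that dimension. As in step 2 above, the principal structures on a $2a$-dimensional space $E_0$, together with $Y$, give a family of structures of dimension $\Delta(2a,0)+\dim Y\ge\Delta(2a,b)$. By Theorem 5.1 they are principal. So each tuple of $Y$ annihilates a Lagrangian subspace. ∎

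**Remark.** Some lower bound on $m$ is necessary. Commuting $a$-tuples lying in Cartan subalgebras of $\mathfrak{sp}_{2b}$ give a family of structures of dimension at least $2b^2+ab$. For $2\le m\le7$ and large $b$, this exceeds $\dim\mathcal P$. We have not tried to make $m_0$ explicit, and its least possible value remains open.

## References

[BB] H. Benamor, S. Benayadi, *Double extension of quadratic Lie superalgebras*, Comm. Algebra 27 (1999).

[BBB] I. Bajo, S. Benayadi, M. Bordemann, *Generalized double extension and descriptions of quadratic Lie superalgebras*, arXiv preprint, December 2007.

[BNV] S. R. Blackburn, P. M. Neumann, G. Venkataraman, *Enumeration of Finite Groups*, Cambridge University Press, 2007.

[Bo] M. Bordemann, *Nondegenerate invariant bilinear forms on nonassociative algebras*, Acta Math. Univ. Comenianae 66 (1997).

[BR] P. Benito, J. Roldán-López, *Equivalent constructions of nilpotent quadratic Lie algebras*, arXiv:2203.16305.

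[BRI] P. Benito, J. Rández-Ibáñez, *Solvable quadratic Lie algebras up to dimension 7*, arXiv:2608.04188.

[DU] M. T. Duong, R. Ushirobira, *Singular quadratic Lie superalgebras*, arXiv:1206.5504.

[Hi] G. Higman, *Enumerating $p$-groups I*, Proc. London Math. Soc. 10 (1960).

[KO] I. Kath, M. Olbrich, *Metric Lie algebras and quadratic extensions*, arXiv:math/0312243.

[LNS] P. Levy, N. Ngo, K. Šivic, *Commuting varieties and cohomological complexity theory*, J. London Math. Soc. 106 (2022).

[LQ] Y. Li, Y. Qiao, *From almost tight $p$-group enumeration to 2-group domination among finite groups*, arXiv:2610.14509.

[LW] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954).

[Ma] A. I. Malcev, *Commutative subalgebras of semi-simple Lie algebras*, Izv. Akad. Nauk SSSR Ser. Mat. 9 (1945).

[MR] A. Medina, Ph. Revoy, *Algèbres de Lie et produit scalaire invariant*, Ann. Sci. École Norm. Sup. 18 (1985).

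[Ne] Yu. A. Neretin, *An estimate for the number of parameters defining an $n$-dimensional algebra*, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

[Po] B. Poonen, *The moduli space of commutative algebras of finite rank*, J. Eur. Math. Soc. 10 (2008).

[PU] G. Pinczon, R. Ushirobira, *New applications of graded Lie algebras to Lie algebras, generalized Lie algebras, and cohomology*, J. Lie Theory 17 (2007).

[Si] C. C. Sims, *Enumerating $p$-groups*, Proc. London Math. Soc. 15 (1965).

[SX] N. Su, B. Xia, *Almost all finite groups are 2-groups of class two*, arXiv:2610.11092.
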